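# ANOVA for Itô processes by averaging over shifted grids

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mykland and Zhang (2006) showed that the residual quadratic variation in a regression between two Itô processes can be estimated as if the residual were observed, up to an explicit bias. We give a short proof under weaker hypotheses. We average over the shifts of a grid whose step is the bandwidth. On each shifted grid the errors of the rolling regression coefficient are, to first order, increments of a single Itô process, so Itô's product rule evaluates their sums. The same computation covers the second estimator of Mykland and Zhang. It shows that the bias printed in their Theorem 2 lacks two terms, and we prove the corrected formula.

## 1. The theorem

### Setting

We work on $[0,T]$ with a filtration satisfying the usual conditions. An Itô process is a continuous semimartingale $X$ whose drift and bracket $\langle X\rangle$ are absolutely continuous. Their time derivatives are its *rates*. For Itô processes $S$ and $\Xi$, put
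$$a=\langle S\rangle',\qquad b=\langle \Xi,S\rangle',\qquad \rho=b/a,\qquad dZ=d\Xi-\rho\,dS .$$
Thus $\langle Z,S\rangle=0$.

We observe $S$ and $\Xi$ on nonrandom grids $0=t_0<\dots<t_{k_n}=T$, with mean spacing $\bar\Delta=T/k_n\to0$. Write
$$\Delta_iX=X_{t_{i+1}}-X_{t_i},\qquad [X,Y]_t=\sum_{t_{i+1}\le t}\Delta_iX\,\Delta_iY .$$
For a bandwidth $h=h_n$, the estimated coefficient and residuals are
$$\hat\rho_t=\frac{[\Xi,S]_t-[\Xi,S]_{t-h}}{[S,S]_t-[S,S]_{t-h}},\qquad \Delta_i\hat Z=\Delta_i\Xi-\hat\rho_{t_i}\Delta_iS,$$
with $0/0=0$. The two estimators of $\langle Z\rangle$ are $[\hat Z,\hat Z]$ and $[\Xi,\hat Z]$. We assume:

**(P)** $S,\Xi,a,\rho$ are Itô processes with locally bounded (for example, continuous) rates, and $\inf_t a_t>0$ almost surely.

**(G)** $\max_i\Delta_it=O(\bar\Delta)$, $\sqrt{\bar\Delta}/h\to c\in(0,\infty)$, and $H_n(t):=\bar\Delta^{-1}\sum_{t_{i+1}\le t}(\Delta_it)^2\to H(t)$ for each $t$.

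The mesh bound makes $H$ Lipschitz, so $H'$ exists almost everywhere and is bounded.

**Theorem.** *Under* (P) *and* (G), *uniformly in $t\in[0,T]$, in probability,*
$$\frac{[\hat Z,\hat Z]_t-[Z,Z]_t}{\sqrt{\bar\Delta}}\to D_t:=\frac1{3c}\int_0^t a\,d\langle\rho\rangle+c\int_0^tH'\,d\langle Z\rangle, \tag{1}$$
$$\frac{[\Xi,\hat Z]_t-[Z,Z]_t}{\sqrt{\bar\Delta}}\to \tilde D_t:=\frac1{2c}\int_0^t b\,d\rho+\frac1{2c}\int_0^t a\,d\langle\rho\rangle+\frac1{3c}\int_0^t\rho\,d\langle\rho,a\rangle. \tag{2}$$

For $t_i<h$ the window reaches to the left of $0$. The proofs in [MZ06] treat such windows as full, which amounts to extending the model and grid slightly to negative times. One may instead cut the windows at $0$. The theorem holds under both conventions. The appendix is needed only for the second.

### Previous results

Statement (1) is Theorem 1 of Mykland and Zhang [MZ06], with the common term $\bar\Delta^{-1/2}([Z,Z]-\langle Z\rangle)$ removed from both sides. Their Theorem 2 is (2) with only the first term of $\tilde D$.

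Their proof bounds double sums of covariations over overlapping windows. It then applies a triangular-array version of the Jacod–Protter limit theorem [JP98]. It uses six lemmas, a corollary and two propositions. The two lemmas specific to Theorem 2 are stated without proof.

Later work treats related but different estimators. Mykland and Zhang [MZ09] analyse block estimators by contiguity. Jacod and Rosenbaum [JR12, JR13] treat Riemann sums of smooth functions of spot covariance estimates, on regular grids and allowing jumps, by conditional moment expansions. I know of no other proof of (1), and of no published correction to Theorem 2.

### What is new

1. **A simpler proof.** One computation gives both limits. It uses Itô's formula, the Burkholder–Davis–Gundy (BDG) inequality and Fubini's theorem. It needs no weak convergence, change of measure, conditional moment expansion, or covariance estimate for overlapping windows.
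2. **Weaker hypotheses.** The hypotheses of either theorem in [MZ06] imply (P) and (G). We drop their grid conditions A(iii) and A(v), continuity of the rates, and the requirement that volatilities of volatilities be Itô processes.
3. **A correction.** Theorem 2 of [MZ06] is false as printed (Section 5). Formula (2) replaces it.

Several ingredients are borrowed. Averaging over shifted grids is the subsampling idea of [ZMA05], and is close to the integral-to-spot device of [MZ17]. Lemma 1 is a standard calculation for discretization errors [R80, JP98]. Lemma 2(a,b) is a discrete form of the covariation and backward integral of [RV06]. Splitting the spot error into sampling and smoothing parts, and interpolating $\hat Z$, are as in [MZ06]. We prove everything we use from these sources.

## 2. Conventions and basic estimates

**Localization.** Choose $K\ge1$ and a stopping time $\sigma\le T$ such that $|\rho|$, $a$, $1/a$ and the rates in (P) are bounded by $K$ on $(0,\sigma]$. We can make $P(\sigma=T)$ arbitrarily close to $1$.

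Stop $a,\rho,Z$ at $\sigma$, taking $a=1$ and $\rho=0$ on $\{\sigma=0\}$. After $\sigma$, continue with $dS=\sqrt a\,dW$ and $d\Xi=\rho\,dS$, where $W$ is the Brownian motion driving $S$. Nothing changes on $\{\sigma=T\}$. So we may assume that the bounds hold everywhere. We also take $S_0=\Xi_0=Z_0=0$.

**Notation.** For nonrandom $x$, write $\xi=O(x)$ if $\|\xi\|_p\le C_px$ for every $p<\infty$. The constants must not depend on $n$, on time, or on the shift $\theta$ introduced below. By Hölder's inequality, $O(x)O(y)=O(xy)$. The mesh of the observation grid is $O(h^2)$.

Write $X\approx Y$ if $E\sup_t|X_t-Y_t|\to0$, uniformly in $\theta$. An integral without limits is the process $t\mapsto\int_0^t$.

Call an Itô process, possibly depending on $n$ and $\theta$, *tame* if its initial value and rates are $O(1)$. The processes $S,\Xi,Z,a,1/a,b,\rho$ are tame. So are sums, products and brackets of tame processes, and integrals of progressive $O(1)$ integrands against them.

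**Three estimates.** Let $X$ be tame. If $I$ is a nonrandom Borel set and $f$ is progressive with $f=O(x)$ on $I$, the BDG and Minkowski inequalities give
$$\sup_t\Big|\int_0^t1_If\,dX\Big|=O(x|I|^{1/2}). \tag{3}$$
In particular, $X_t-X_s=O(|t-s|^{1/2})$ and $\int O(h^{1/2})\,dX\approx0$.

If $f$ is tame and $I\subset[u-x,u]$ is an interval, then
$$f_u\int_IdX=\int_If\,dX+O\big((x|I|)^{1/2}\big). \tag{4}$$
To see this, compare both sides with $f_{\inf I}\int_IdX$ using (3).

Finally, for at most $Ch^{-2}$ variables $\xi_j=O(h^{1/2})$,
$$E\max_j|\xi_j|^6\le\sum_jE|\xi_j|^6\to0. \tag{5}$$
Apply this to the oscillations of $X$ on the cells of a partition with mesh $O(h)$ and at most $Ch^{-2}$ cells. It shows that rounding time down to the partition changes $X$ by a process $\approx0$.

## 3. The product rule on two grids

Both lemmas rest on Itô's identity
$$(X_u-X_v)(Y_u-Y_v)=\int_v^ud\langle X,Y\rangle+\int_v^u(X_s-X_v)\,dY_s+\int_v^u(Y_s-Y_v)\,dX_s. \tag{6}$$

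### The observation grid

Let $\underline s$ be the last $t_i\le s$, and put $\delta X_s=X_s-X_{\underline s}$. For tame $X,Y$ we have $\delta X,\delta Y=O(h)$, so
$$V^{XY}=\frac1h\int(\delta X\,dY+\delta Y\,dX)$$
is tame. By (6), $[X,Y]=\langle X,Y\rangle+hV^{XY}$ at grid points. Both $h^{-1}\langle X,Y\rangle$ and $V^{XY}$ oscillate by $O(h)$ on a cell, so (5) gives
$$h^{-1}[X,Y]\approx h^{-1}\langle X,Y\rangle+V^{XY}. \tag{7}$$
By (4), $\delta\Xi=\rho\,\delta S+\delta Z+O(h^2)$. Hence
$$dV^{\Xi X}=\rho\,dV^{SX}+dV^{ZX}+O(h)\,dX. \tag{8}$$

**Lemma 1.** *Let $X,Y,U,Q$ be tame with bounded rates, and let $f$ be a bounded measurable process, none depending on $n$ or $\theta$. Then $\int f\,d\langle V^{XY},U\rangle\approx0$, and*
$$\int f\,d\langle V^{XY},V^{UQ}\rangle\approx c^2\int fH'\big(\langle X,U\rangle'\langle Y,Q\rangle'+\langle X,Q\rangle'\langle Y,U\rangle'\big)\,ds .$$

*Proof.* After expanding the brackets, it suffices to show, for every fixed $f\in L^2(dt\otimes dP)$, that
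$$\int f\,\frac{\delta X}h\,ds\approx0,\qquad \int f\,\frac{\delta X\,\delta Y}{h^2}\,ds\approx\frac{c^2}2\int fH'\,d\langle X,Y\rangle. \tag{9}$$

If $g=O(1)$ and $\int g\,ds\approx0$, then $\int fg\,ds\approx0$. This is clear when $f$ is a bounded step process, and follows in general by density and Cauchy–Schwarz. So we may take $f=1$.

Put $w_s=(t_{i+1}-s)/h^2=O(1)$ on $[t_i,t_{i+1})$. Integration by parts on each cell gives, at grid points,
$$\int\frac{\delta X}h\,ds=h\int w\,dX,\qquad \int\frac{\delta X\,\delta Y}{h^2}\,ds=\int w\,d\langle X,Y\rangle+h\int w\,dV^{XY}.$$
All terms are tame, so these identities hold with $\approx$ on $[0,T]$. The terms with a factor $h$ are $\approx0$ by (3). By (G),
$$\int_0^tw\,ds=\frac{\bar\Delta}{2h^2}H_n(t)+O(h^2)\to\frac{c^2}2H(t),$$
uniformly because $w$ is bounded. Now apply the previous paragraph with $g=w-c^2H'/2$ and weight $\langle X,Y\rangle'$. ∎

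### The shifted grids

Let $\tau$ be the first $t_i\ge h$. For $\theta\in[0,1)$, put
$$u_k=\tau+(k-1+\theta)h\quad(k\ge0),\qquad (\Sigma F)_t=\sum_{k\ge1,\ u_k\le t}F_{u_k},\qquad \nabla X_u=X_u-X_{u-h}.$$
If $F=O(h^{3/2})$, then $\Sigma F\approx0$.

Let $\kappa_s$ be the fractional part of $(s-u_0)/h$. This sawtooth rises from $0$ to $1$ on each $[u_{k-1},u_k)$. For $F$ that vanishes before $\tau$ and does not depend on $\theta$,
$$\frac1h\int F\,du=\int_0^1\Sigma F\,d\theta,\qquad \int_0^1\kappa_s\,d\theta=\frac12,\qquad\int_0^1\kappa_s^2\,d\theta=\frac13. \tag{10}$$

For $u\ge\tau$, the observation cells used by $\hat\rho_{\underline u}$ fill the interval $J_u=(\underline{\underline u-h},\,\underline u]$. Its endpoints are within $O(h^2)$ of $u-h$ and $u$. For tame $X$, define the boundary error
$$\partial X_u=\int_{J_u}dX-\nabla X_u=O(h).$$

**Lemma 2.** *For tame $f,X,Y$:*

(a) $\Sigma(f\,\nabla X\,\nabla Y)\approx\int f\,d\langle X,Y\rangle$;

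(b) $\Sigma(f\,\nabla X)\approx\int f\,dX+\langle f,X\rangle$;

(c) $\Sigma(f\,\partial X)\approx0$.

*Proof.* We use two facts. First, $\Sigma\nabla U\approx U-U_0$ for tame $U$, by telescoping and (5). Second, the partial sums of $\int_{u_{k-1}}^{u_k}(X_s-X_{u_{k-1}})\,dY_s$ are values of a single integral $\int O(h^{1/2})\,dY$, so they are $\approx0$.

These facts and (6) give (a) for $f=1$. The general case follows because $f\nabla X=\nabla(\int f\,dX)+O(h)$ by (4). They also give (b), since the product rule yields
$$f_u\nabla X_u=\int_{u-h}^u\big(f\,dX+d\langle f,X\rangle\big)+\int_{u-h}^u(X_s-X_{u-h})\,df_s .$$

For (c), write $\partial X_{u_k}=\int_{I_k'}dX-\int_{I_k}dX$, where $I_k'$ and $I_k$ have length $O(h^2)$ and end at $u_{k-1}$ and $u_k$. By (4), moving $f$ inside these integrals costs $O(h^{3/2})$ per term. For large $n$ the $I_k$ are disjoint, with total length $O(h)$. So the partial sums of $\int_{I_k}f\,dX$ are $\approx0$ by (3). The same holds for the $I_k'$. ∎

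## 4. Proof of the theorem

### Step 1. The estimation errors are increments

For $u\ge\tau$, let $\hat a_u$ and $\hat b_u$ be the increments of $[S,S]$ and $[\Xi,S]$ over $J_u$, divided by $|J_u|$. Then $\hat\rho_{\underline u}=\hat b_u/\hat a_u$. Since $|J_u|=h+O(h^2)$,
$$\begin{aligned}\hat a_u-a_u&=\frac1{|J_u|}\int_{J_u}(a_s-a_u)\,ds+\frac h{|J_u|}\int_{J_u}dV^{SS}\\&=\frac1h\int_{u-h}^u(a_s-a_u)\,ds+\int_{J_u}dV^{SS}+O(h^{3/2}).\end{aligned}$$
At $u=u_k$, the first term of the last line equals $-\int_{u-h}^u\kappa\,da$, by integration by parts. The same calculation applies to $\hat b$.

Define the tame processes
$$A=V^{SS}-\int\kappa\,da,\qquad B=V^{\Xi S}-\int\kappa\,db,\qquad N=V^{ZS}-\int\kappa a\,d\rho .$$
We have shown that, at the points $u_k$ with $k\ge1$,
$$\hat a-a=\nabla A+\partial V^{SS}+O(h^{3/2}),\qquad \hat b-b=\nabla B+\partial V^{\Xi S}+O(h^{3/2}). \tag{11}$$
By (8) and $b=\rho a$, we have $dB-\rho\,dA=dN-\kappa\,d\langle\rho,a\rangle+O(h)\,dS$. So (4) gives
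$$\nabla B-\rho\nabla A=\nabla N+O(h). \tag{12}$$

Every $u\in[\tau,T]$ is a point $u_k$ for some $\theta$. Thus $\hat a-a$ and $\hat b-b$ are $O(h^{1/2})$ throughout $[\tau,T]$. To control the denominator, put
$$\tilde a=\max\Big(\hat a,\frac1{2K}\Big),\qquad e=\frac{\hat b-\rho\hat a}{\tilde a}\ \text{ on }[\tau,T],\qquad e=0\ \text{ on }[0,\tau).$$
Then $e$ is progressive, does not depend on $\theta$, and is $O(h^{1/2})$.

The process $\hat a$ is constant on observation cells. By (5), with probability tending to one, $\tilde a=\hat a$ and hence $e_u=\hat\rho_{\underline u}-\rho_u$ on all of $[\tau,T]$. Also, $a\ge1/K$ implies $|\tilde a-\hat a|\le2K(\hat a-a)^2=O(h)$.

Now insert (11) and (12) in the exact identity
$$ae=(\hat b-b)-\rho(\hat a-a)-(\tilde a-a)e .$$
At the points $u_k$ this gives first $ae=\nabla N+O(h)$, and then
$$ae^2=a^{-1}(\nabla N)^2+O(h^{3/2}), \tag{13}$$
$$be=\rho\nabla B-\rho^2\nabla A-\frac\rho a\nabla A\,\nabla N+\rho\,\partial V^{\Xi S}-\rho^2\partial V^{SS}+O(h^{3/2}). \tag{14}$$

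### Step 2. Sum, then average over the shift

By (13) and Lemma 2(a), $\Sigma(ae^2)\approx\int a^{-1}d\langle N\rangle$. Since $\approx$ is uniform in $\theta$, we may integrate over $\theta$. Using (10) and then Lemma 1,
$$\begin{aligned}\frac1h\int ae^2\,du&\approx\int\frac{d\langle V^{ZS}\rangle}a-\langle V^{ZS},\rho\rangle+\frac13\int a\,d\langle\rho\rangle\\&\approx c^2\int H'\,d\langle Z\rangle+\frac13\int a\,d\langle\rho\rangle=cD.\end{aligned} \tag{15}$$

Similarly, (14) and Lemma 2 give
$$\Sigma(be)\approx\int\rho\,dB+\langle\rho,B\rangle-\int\rho^2dA-\langle\rho^2,A\rangle-\int\frac\rho a\,d\langle A,N\rangle .$$
Expand $A,B,N$ and integrate over $\theta$. This replaces $\kappa$ by $1/2$ and $\kappa^2$ by $1/3$. For the integrals against $da$ and $db$, the interchange is the stochastic Fubini theorem for bounded integrands [P05, Theorem IV.64].

By Lemma 1, every resulting bracket term containing a $V$ is $\approx0$. For $\langle V^{SS},V^{ZS}\rangle$ this uses $\langle Z,S\rangle=0$. What remains is
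$$\int\rho\,(dV^{\Xi S}-\rho\,dV^{SS})-\frac12\int\big(\rho\,db+d\langle\rho,b\rangle-\rho^2da-d\langle\rho^2,a\rangle\big)-\frac13\int\rho\,d\langle\rho,a\rangle .$$
Since $b=\rho a$, Itô's formula reduces the middle differential to $b\,d\rho+a\,d\langle\rho\rangle$. Applying (8) to the first integral, we obtain
$$\frac1h\int be\,du\approx\int\rho\,dV^{ZS}-c\tilde D. \tag{16}$$

### Step 3. Return to the estimators

The first window is negligible:
$$\sum_{t_i<h}(\Delta_i\hat Z-\Delta_iZ)^2=o_P(h). \tag{17}$$
With full windows, apply Step 1 on the extended time interval. With probability tending to one, the differences in (17) equal $-\int_{t_i}^{t_{i+1}}e\,dS=O((h\,\Delta_it)^{1/2})$, so the sum is $O_P(h^2)$. For windows cut at $0$, see the appendix.

Since $[Z,Z]_\tau$ and $[\Xi,\Xi]_\tau$ are $O(h)$, (17) and Cauchy–Schwarz let us replace $\Delta_i\hat Z$ by $\Delta_iZ$ for $t_i<h$. This changes both estimators by $o_P(h)$, uniformly in $t$. By Step 1 we may therefore replace $\hat Z$ by $Z-R$, where $R=\int e\,dS$.

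By (3), $\delta R=O(h^{3/2})$. So for every tame $X$,
$$V^{RX}=\int O(h^{1/2})\,dX+\int O(h^{1/2})\,dS\approx0 .$$
Now use (7), together with $\langle R,Z\rangle=0$ and $\langle\Xi,Z\rangle=\langle Z\rangle$. By (15),
$$\frac{[Z-R,Z-R]-[Z,Z]}h\approx\frac{\langle R\rangle}h=\frac1h\int ae^2\,du\approx cD.$$
By (8) and (16),
$$\frac{[\Xi,Z-R]-[Z,Z]}h\approx V^{\Xi Z}-V^{ZZ}-\frac{\langle\Xi,R\rangle}h\approx\int\rho\,dV^{SZ}-\frac1h\int be\,du\approx c\tilde D .$$
Multiplying by $h/\sqrt{\bar\Delta}\to1/c$ proves (1) and (2). ∎

## 5. Two consequences

### The printed Theorem 2 is false

Let $S,\rho,Z$ be independent standard Brownian motions on $[0,1]$, and let $\Xi=\int\rho\,dS+Z$. Take the regular grid with $\bar\Delta=n^{-2}$ and $h=n^{-1}$. Then $a=1$, $b=\rho$ and $c=1$, and the hypotheses of [MZ06, Theorem 2] hold. That theorem asserts the bias $\frac12\int_0^t\rho\,d\rho$. By (2), the bias is
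$$\frac12\int_0^t\rho\,d\rho+\frac t2 .$$

An exact calculation gives an independent check of the extra term. For $t_i\ge h$, the weights $(\Delta_jS)^2/\sum_l(\Delta_lS)^2$ in the window are exchangeable and independent of $\rho$. Hence $E(\hat\rho_{t_i}\mid\rho)=h^{-1}\int_{t_i-h}^{t_i}\rho_s\,ds$, and $E(\rho_{t_i}\hat\rho_{t_i})=t_i-h/2$. It follows that
$$E\big(\Delta_i\Xi\,\Delta_i\hat Z-(\Delta_iZ)^2\big)=\bar\Delta(h+\bar\Delta)/2 .$$
Summing up to time $t$ and dividing by $\sqrt{\bar\Delta}$ gives $t/2$ in the limit. The printed bias has mean zero.

The printed statement in [MZ06] contains only the first term of $\tilde D$, while the last display of its proof contains only the third. The printed statement is correct when $\langle\rho\rangle=0$.

### The limit law

The theorem also gives Remark 1 of [MZ06] and the corrected form of their equation (3.5).

**Corollary.** *Under* (P) *and* (G), *for $\alpha\in[0,1]$,*
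$$\frac{(1-2\alpha)[\hat Z,\hat Z]+2\alpha[\Xi,\hat Z]-\langle Z\rangle}{\sqrt{\bar\Delta}}\longrightarrow(1-2\alpha)D+2\alpha\tilde D+\int\sqrt{2H'}\,\langle Z\rangle'\,dW^*$$
*stably in law as processes, where $W^*$ is a Brownian motion independent of $\mathcal F_T$.*

*Proof.* Only here do we use a limit theorem, namely the following case of [JS03, Theorem IX.7.3]. Let $M^n$ be continuous local martingales starting at $0$. Suppose that $\langle M^n\rangle_t\to\int_0^tv^2ds$ and $\langle M^n,L\rangle_t\to0$ in probability, for every $t$ and every bounded martingale $L$. Then $M^n\to\int v\,dW^*$ stably.

Localize, and let $M^n$ be the martingale part of $V^{ZZ}$. The drift of $V^{ZZ}$ is $\approx0$ by (9). Lemma 1 gives $v^2=2c^2H'(\langle Z\rangle')^2$. By the Kunita–Watanabe inequality, $d\langle Z,L\rangle=f\,dt$ with $f\in L^2(dt\otimes dP)$, so $\langle M^n,L\rangle\approx0$ by (9). Combine the resulting limit of $V^{ZZ}$ with (7) and the theorem. ∎

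## Appendix. Windows cut at time zero

We prove (17) when $\hat\rho_t=[\Xi,S]_t/[S,S]_t$ for $t<h$. Since $\rho-\rho_0=O(h^{1/2})$ on $[0,\tau]$, estimate (3) reduces this to showing
$$\sum_{t_i<h}(\hat\rho_{t_i}-\rho_0)^2(\Delta_iS)^2=o_P(h). \tag{18}$$
The term $i=0$ is $O(h^2)$. For the others, $\hat\rho_t-\rho_0=[Y,S]_t/[S,S]_t$ whenever the denominator is positive, where $Y=\Xi-\rho_0S$.

**Denominators.** For a grid point $s>0$ and $\eta>0$,
$$P([S,S]_s\le\eta s)\le C(\sqrt\eta+s/\eta). \tag{19}$$
Indeed, $U=S-\sqrt{a_0}\,W$ satisfies $E[U,U]_s\le Cs^2$. On the event in (19), either $[U,U]_s>\eta s$ or $[W,W]_s\le4K\eta s$. Markov's inequality handles the first case. For the second, use
$$P([W,W]_s\le xs)\le3E\exp\Big(-\frac{[W,W]_s}{xs}\Big)=3\prod_{t_i<s}\Big(1+\frac{2\Delta_it}{xs}\Big)^{-1/2}\le3\sqrt x .$$

**Numerators.** Group the grid points in $(0,h)$ by the dyadic intervals $[2^{-m-1}h,2^{-m}h)$. List the nonempty groups from right to left as $G_0,G_1,\dots$, and put $s_j=\min G_j$. Then $G_j\subset[s_j,2s_j)$ and $s_j\le2^{-j}h$.

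The cells starting in $G_j$ have total length $\ell_j\le s_j+Ch^2$. They end at $s_{j-1}$, or at $\tau$ if $j=0$, so also $\ell_j\le C2^{-j}h$.

On $[0,2s_j]$ we have $\langle Y,S\rangle'=O(s_j^{1/2})$ and $\delta Y,\delta S=O(\min(h,s_j^{1/2}))$. By (6) and (3),
$$\xi_j:=\max_{t\in G_j}\frac{[Y,S]_t^2}{s_j^2}\sum_{t_i\in G_j}(\Delta_iS)^2=O\Big(\ell_j\big(s_j+\min(h^2/s_j,1)\big)\Big).$$
This is both $O(h^2)$ and $O(2^{-j}h)$, hence $O(2^{-j/2}h^{3/2})$.

**Conclusion.** Take $\eta_j=(2^{-j}h)^{1/8}$. By (19) and a union bound, with probability tending to one, $[S,S]_{s_j}>\eta_js_j$ for all $j$. On that event, the terms $i\ge1$ of (18) sum to at most $\sum_j\xi_j/\eta_j^2=O(h^{5/4})$. ∎
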